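\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Closed boundary value problems and heating in the cold plasma model on generic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed Dirichlet problem for $(x-y^2)u_{xx}+u_{yy}+\kappa u_x=f$ is shown to be well-posed under a radiation condition, for every $\kappa$ and an open dense set of smooth bounded domains. The solution is the limit of the solutions with small absorption. The proof shows, for a large class of mixed-type equations, that a generic domain carries a positive $abc$ multiplier tangent to its boundary. In the self-adjoint case the plasma is generically heated in the limit, but not at the origin, where a heating zone had been conjectured.

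\medskip
\noindent\textbf{Key words}. Elliptic-hyperbolic equations, cold plasma, closed Dirichlet problem, limiting absorption, multiplier method

\medskip
\noindent\textbf{AMS subject classifications}. 35M12, 35A21, 37E35, 82D10
\end{abstract}

\section{Introduction}

Waves in a cold plasma, near a point at which a resonance curve touches a flux line, are modeled by the equation
\begin{equation}\label{cp}
(x-y^2)u_{xx}+u_{yy}+\kappa u_x=f.
\end{equation}
The physics calls for data on the whole boundary. Morawetz, Stevens, and Weitzner \cite{MSW} showed, for $\kappa=1/2$, that this \emph{closed} Dirichlet problem is over-determined for classical solutions, and asked for a well-posed formulation.

Lupo, Morawetz, and Payne \cite{LMP} studied weak solutions of closed problems for equations of Tricomi type, under star-shapedness and related hypotheses. Otway \cite{O} adapted their method to (\ref{cp}). His unique-existence theorem concerns $\kappa=1$ and domains which lie in $x\ge0$, are star-shaped for an anisotropic dilation, and have the origin on the boundary. Thus the point of tangency cannot be interior, and the equation of \cite{MSW} is excluded.

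We prove (Theorem \ref{main}) that \emph{for every $\kappa\in\mathbb C$ the closed Dirichlet problem for (\ref{cp}) is well-posed on an open dense set of smooth bounded domains}. These need not be star-shaped or simply connected. The solution is singled out by a radiation condition, and it is the limit of the solutions of the absorbing problem. For smooth $f$ it is smooth outside a closed null set (Theorem \ref{smooth}). The same holds for the Tricomi equation. For more general type-change functions, with arbitrary lower-order terms, we obtain the Fredholm alternative on generic domains, and unique solvability after almost every small shift of the type-change function.

In the classical $abc$ method one guesses a multiplier and then restricts the domain to fit it. In Sec.\ 2 we show instead that a generic domain has a multiplier of its own. The obstruction is a measure carried by reflected characteristics, and a closing argument removes it. The duality is in the spirit of Sullivan \cite{S} and of Douady and Yoccoz \cite{DY}. The closing argument follows the strategy of Peixoto \cite{P}, but his theorem does not apply: the reflected flow is singular, and only the boundary may be perturbed. In Sec.\ 3 the multiplier serves as a conjugate operator in the sense of Mourre \cite{M}. One-sided weights, as in \cite{JMP} and in the Fredholm theory of \cite{V}, then absorb any lower-order terms.

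The closest results known to us concern internal waves. Colin de Verdi\`ere and Saint-Raymond \cite{CS}, \cite{C} applied Mourre's theory to Morse--Smale flows on surfaces without boundary. Dyatlov, Wang, and Zworski \cite{DWZ} proved limiting absorption for a hyperbolic equation with constant coefficients, assuming four characteristic boundary points and Morse--Smale dynamics. In that setting J\'ez\'equel and Wang \cite{JW} deform analytic domains into $\mathbb C^2$; their deformation is an analytic counterpart of our multiplier. Kachanovska and Peillon \cite{KP} prove limiting absorption for a plasma resonance at which the whole principal part changes sign, so that no hyperbolic region occurs.

\subsection{Remarks on the physical model}

We consider the operators
\begin{equation}\label{L}
L_zu=\left[(K+z)u_x\right]_x+u_{yy}+a_1u_x+a_2u_y+a_0u,\qquad \im z\ge0,
\end{equation}
with $K\in C^\infty(\mathbb R^2;\mathbb R)$ and $a_i\in C^\infty(\mathbb R^2;\mathbb C)$. Equation (\ref{cp}) is $L_0u=f$ with $K=x-y^2$, $a_1=\kappa-1$, $a_2=a_0=0$. Collisions are modeled by giving the dielectric coefficient $K$ an imaginary part $\nu>0$. This leads to the elliptic problem
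\begin{equation}\label{abs}
L_{i\nu}u_\nu=f\ \mbox{ in }\Omega,\qquad u_\nu=0\ \mbox{ on }\partial\Omega.
\end{equation}
For $\kappa=1$, heat is deposited with density $\nu|\partial_xu_\nu|^2$.

It has been conjectured that a heating zone survives at the origin as $\nu\to0$; see Sec.\ 1.1 of \cite{O}. For (\ref{abs}) on generic domains this is false. The total heating has a positive limit for generic $f$, but the heating near the origin is $O(\nu)$ (Theorems \ref{origin} and \ref{heat}). Point heating does occur if the resonance curve bends the other way (Sec.\ 4.2). The formal study of the field at such points is due to Piliya and Fedorov \cite{PF}.

Throughout, a domain is bounded and connected, with $C^\infty$ boundary. Its neighbors are its images under diffeomorphisms $C^\infty$-close to the identity. At points where $K=K_y=0$ we assume that $K_x\ne0$ and $K_{yy}\ne0$. Such a point is a \emph{saddle} if $K_{yy}<0$ and a \emph{node} otherwise; foci count as nodes. We also assume that no orbit of the field (\ref{V}) below joins two distinct saddles. These assumptions hold for $K=x\pm y^2$, $K=y$, and $K=-1$.

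\section{Multipliers on generic domains}

The nonzero null covectors of the symbol $p=K\xi^2+\eta^2$ are $\xi\cdot(1,s)$, where $(x,y,s)$ lies on the smooth oriented surface $\Sigma=\{K+s^2=0\}$. The characteristics are the projections of the orbits of
\begin{equation}\label{V}
V=2s^2\partial_x-2s\,\partial_y+(K_y-sK_x)\partial_s
\end{equation}
on $\Sigma$. The zeros of $V$ are the saddles and nodes. There its linearization has trace $-K_x$ and determinant $2K_{yy}$. Along every other orbit $x$ increases strictly, so a bounded half-orbit converges to a zero. Let $\Sigma_\Omega$ and $\Gamma$ be the parts of $\Sigma$ over $\overline\Omega$ and $\partial\Omega$.

For a smooth real vector field $X=b\partial_x+c\partial_y$, put
\[
g=b\xi+c\eta,\qquad \gamma=b+cs,\qquad Q\gamma=V\gamma+K_x\gamma .
\]
With $\{g,p\}=g_\xi p_x+g_\eta p_y-g_xp_\xi-g_yp_\eta$, a computation gives
\begin{equation}\label{bracket}
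\{g,p\}=\xi^2Q\gamma\ \mbox{ where }p=0,\qquad Q\gamma=XK\ \mbox{ where }s=0.
\end{equation}
We call $X$ a \emph{multiplier} for $\Omega$ if it is tangent to $\partial\Omega$ and $Q\gamma>0$ on $\Sigma_\Omega$. The existence of a multiplier is an open condition on $\Omega$.

\subsection{Reflected characteristics}

Let $r$ be the signed distance to $\partial\Omega$, positive inside. Then $Vr=2s(sr_x-r_y)$. A boundary point is \emph{critical} if it is sonic ($K=0$) or the boundary is characteristic there. The \emph{special points} of $\Sigma_\Omega$ are the saddles and all lifts of critical points. The field $V$ is transversal to the set $\Gamma^\circ$ of nonspecial points of $\Gamma$. A \emph{chord} is a maximal nonconstant orbit arc in the interior of $\Sigma_\Omega$. Each of its ends is a point of $\Gamma^\circ$, a node, or a special point.

We say that $\Omega$ is in \emph{general position} if:
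\begin{itemize}
\item[(G1)] $\partial\Omega$ is transversal to $\{K=0\}$, and $V^2r\neq0$ at the points of $\Gamma$ where $Vr=0$;
\item[(G2)] no chord has two special ends.
\end{itemize}
Condition (G1) is open, and it is dense by Thom's transversality theorem, since it fails on jets of codimension two. It implies that the special points are finite in number and vary continuously with $\Omega$. Given (G1), condition (G2) is open, because it says that the chords from special points end transversally or at nodes.

Condition (G2) is also dense. Each critical point can be moved without disturbing the others. We slide a sonic point along $\{K=0\}$, and we translate the boundary near a characteristic point diagonally in characteristic coordinates. The lifts then move transversally to $V$. An orbit meets a transversal in a countable set. So, moving the points in turn, we can keep their lifts off the orbits which tend to saddles or pass through lifts of earlier points. The two lifts of one point lie on different orbits, because $x$ increases.

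Assume general position, and orient $\Gamma$ as the boundary of $\Sigma_\Omega$. The components of $\Gamma^\circ$ are arcs rather than circles, since $Kr_x^2+r_y^2$ changes sign on any boundary component lying in $\{K<0\}$. Write
\[
\Gamma^\circ=D\cup E\cup Z,
\]
according to whether the other end of the chord from a given point is in $\Gamma^\circ$, is a node, or is special. The sets $D$ and $E$ are open, and $Z$ is finite. Let $\tau:D\to D$ exchange the ends of chords, and let $\iota(x,y,s)=(x,y,-s)$. Both involutions reverse orientation. So the reflection map
\[
F=\iota\tau:D\to\iota D
\]
is an increasing diffeomorphism, and $F^{-1}=\iota F\iota$.

A \emph{ray} is a maximal chain of chords linked by $\iota$ at points of $\Gamma^\circ$. Closed rays correspond to periodic points $q=F^kq$, and are \emph{hyperbolic} if $(F^k)'(q)\ne1$. A \emph{separatrix} is the forward $F$-orbit of a point of $\iota Z$. It is never periodic, as $\iota Z$ misses the range of $F$. It is a \emph{connection} if it reaches $Z$. The set $B=\bigcup_{n\ge0}F^{-n}Z$ is the image under $\iota$ of the union of the separatrices. A \emph{gliding point} is a point of $\Gamma$ at which $s=0$ and $V^2r=-2K_yr_y<0$.

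\begin{lemma}\label{near}
There is a neighborhood $U$ of $\Gamma\setminus\Gamma^\circ$ such that every infinite forward $F$-orbit in $U$ converges to a gliding point. In particular, $U$ contains no periodic orbit.
\end{lemma}

\begin{proof}
Let $q\in\Gamma$ be special. If $Vr(q)\ne0$ or $V^2r(q)>0$, the chords starting near $q$ follow a chord starting at $q$. By (G2) they end at a node or near $Z$, so an orbit near $q$ stops or leaves $U$. In the remaining case the chords near $q$ are short, and $F$ maps points near $q$ to points near $\iota q$. If $q$ is not sonic, then $Vr(\iota q)\ne0$ and the orbit stops or leaves at the next step.

So the orbit stays near one gliding point $q$. There $F$ extends to an increasing local homeomorphism fixing $q$. It has no other fixed point, since $x$ is strictly monotone on chords. Hence the orbit is monotone and tends to $q$.
\end{proof}

A \emph{germ} is the germ of a one-sided punctured neighborhood of a point of $\Gamma$, called its \emph{base}. Every germ lies in $D$ or in $E$. The map $F$ acts injectively on the germs in $D$ and preserves their sides. A germ fixed by $F^k$ is \emph{contracting} if it is represented by an arc $(q,q_1]$ on which $F^k$ is defined and which $F^k$ maps into $(q,q_1)$. The images of a contracting germ are contracting.

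\begin{lemma}\label{dich}
Let $q_n=F^nq_0$ be an infinite nonperiodic orbit, and let $\Lambda$ be its set of accumulation points. If $\Lambda$ is infinite, then $\Lambda\cap\Gamma^\circ\subset\overline B$. If $\Lambda$ is finite, each of its points is the base of a contracting germ along which the orbit accumulates.
\end{lemma}

\begin{proof}
Let $q\in\Lambda\cap\Gamma^\circ\setminus\overline B$. An arc around $q$ which misses $B$ contains some $q_n$. By connectedness all its iterates lie in $D$. Let $I$ be the maximal open arc around $q$ with this property. It contains two points $q_n$ and $q_{n+k}$, so $F^kI\subset I$. Each of the $k$ sequences $j\mapsto q_{n+i+jk}$ is then monotone, and $\Lambda$ is finite.

If $\Lambda$ is finite, the orbit accumulates along finitely many germs, which $F$ permutes. For large $n$ the points $q_n$ follow this permutation. So along each germ some sequence $q_{n+jk}$ tends to the base, and the germ is contracting.
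\end{proof}

\subsection{A closing argument}

A \emph{trap} is an open arc $I$ such that some $F^k$ is defined on $\overline I$ and $F^k\overline I\subset I$. An orbit is \emph{captured} if it reaches $E$, enters a trap, or converges to a gliding point. Capture survives small changes of the initial point and of $\Omega$. In the last case this is because $F$ moves all nearby points on one side of a gliding point in the same direction.

We call a domain in general position \emph{stable} if all separatrices are captured and all closed rays are hyperbolic.

\begin{lemma}\label{dense}
Stable domains are dense.
\end{lemma}

\begin{proof}
We first describe the deformations to be used. Let $\theta$ be arc length on $\partial\Omega$, lifted to each arc of $\Gamma^\circ$ so as to increase with the orientation. For an $\iota$-invariant function $0\le\beta\in C_0^\infty(\Gamma^\circ)$, let $\Psi_t$ be the flow of $\beta\partial_\theta$. Then $\iota_t=\Psi_t\iota$ is an involution.

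Near a compact noncritical boundary arc in $\{K<0\}$, take as coordinates of a point the two places at which its characteristics meet the boundary. The boundary becomes the diagonal. Replace it by the graph of $\iota_t$. We obtain domains $\Omega_t\to\Omega$ for which, after sliding along $V$, the sets $D,E,Z$ and the map $\tau$ are unchanged, while $\iota$ becomes $\iota_t$. Thus $F_t=\Psi_tF$.

We will use the following observation.

\smallskip
$(*)$ \emph{Let $(q,q_1]$ represent a contracting germ, with $q\in\Gamma^\circ$ and $\beta(q)>0$. For small $t$ of the appropriate sign, $[\Psi_tq,q_1)$ lies in a trap of $F_t$.}
\smallskip

Say that $q<q_1$, and take $t>0$. The flow moves the points of each arc $F^i(q,q_1]$ slightly away from its base, so they remain in $D$. Hence $F_t^k$ is defined on $(q,q_1]$ and maps it into $(\Psi_tq,q_1)$. This proves $(*)$.

Fix a small open set of domains in general position, on which the number of separatrices is bounded. Among its members with the most captured separatrices, choose $\Omega$ with the most connections. No small deformation can capture a further separatrix, or add a connection while keeping the old ones. We claim that all separatrices of $\Omega$ are captured.

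\emph{Step 1: an uncaptured separatrix is a connection.} Otherwise it is an infinite orbit $q_n$. Suppose that $\Lambda$ is finite. By Lemma \ref{near} it meets $\Gamma^\circ$. Then Lemma \ref{dich} and $(*)$ allow us to capture the orbit, which is impossible.

So $\Lambda$ is infinite. Choose $q\in\Lambda\cap\Gamma^\circ$ and $\beta$ such that $\beta(q)>0$ and $\beta$ vanishes near the finitely many points of the connections. The connections persist, so no new one appears for $|t|\le t_0$, if $t_0$ is small. Consider a separatrix which is not a connection. It avoids $Z$ for $|t|\le t_0$. By induction and connectedness, each of its points which exists for $t=0$ exists for all these $t$, and is continuous and nondecreasing in $t$. In particular,
\[
q_n(-t_0)\le\Psi_{-t_0}q_n,\qquad q_n(t_0)\ge\Psi_{t_0}q_n .
\]
By Lemma \ref{dich} we can choose $q_n$ and $q'=F^{-j}z\in B$, with $z\in Z$, so near $q$ that $\beta(q')>0$ and $\Psi_{-t_0}q_n<q'<\Psi_{t_0}q_n$. The point $\iota q'$ lies on a separatrix which is not a connection. So $q'(t)=F_t^{-j}z$ exists for $|t|\le t_0$, and it is continuous and nonincreasing. Therefore $q_n(t)=q'(t)$ for some $t$. This is a new connection, a contradiction.

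\emph{Step 2: there are no connections.} Suppose that one runs from $e\in\iota Z$ to $z\in Z$. Follow the positive germ at $e$ under $F$. If a germ in $D$ has its base outside $D$, the base of its image is special or belongs to $\iota Z$. Thus all the bases we meet are special or lie on separatrices.

If the germ reaches $E$, or its base reaches a captured separatrix, take $\beta(e)>0$. For small $t>0$ the separatrix from $\Psi_te$ follows the germ and is captured, which is impossible. By Step 1 the bases therefore lie in a finite set. So the germ is periodic, of period $k$, say. Let $F^k$ be defined on $(e,q_1]$, where $q_1$ is on no connection.

If $F^kq_1<q_1$, then $(*)$ captures the separatrix from $e$. If $F^kq_1>q_1$, the germs obtained by applying $\iota$ to this cycle are contracting. One of them is based at $\iota z$, where the reversed connection starts, and $(*)$ captures that separatrix. If $F^kq_1=q_1$, take $\beta(q_1)>0$, with $\beta=0$ near the connections, and a small $t<0$. Then $\Omega_t$ is again extremal and falls under the first case. Each case is contradictory, and the claim follows.

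\emph{Step 3: hyperbolicity.} Take $\beta>0$ outside the set $U$ of Lemma \ref{near}. For small $t$ the separatrices remain captured, and every periodic orbit of $F_t$ meets $\{\beta>0\}$. So $\partial_tF_t^k(q)>0$ on the set $\{(q,t):F_t^kq=q\}$, which is therefore a smooth curve. By Sard's theorem, almost every $t$ is a regular value of the projection of each of these curves to the $t$-axis. For such $t$ all closed rays are hyperbolic.
\end{proof}

We refer to nodes, gliding points, and closed rays as \emph{attractors}.

\begin{lemma}\label{attr}
In a stable domain, a half-ray which does not end at a special point has an attractor in its closure. No ray has two special ends.
\end{lemma}

\begin{proof}
The second assertion follows from (G2) and the absence of connections. For the first, by Lemma \ref{near}, it suffices to show that any accumulation point $q\in\Gamma^\circ$ of an infinite nonperiodic orbit is periodic.

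Each separatrix reaches $E$, or converges to a gliding point or to a hyperbolic attracting periodic orbit. So each of its points has a neighborhood which no orbit visits twice. The same is then true of the points of $B$, and $q\notin B$. If $q\in\overline B$, then $\iota q$ is a limit point of a separatrix, and is periodic. Otherwise $q$ is the base of a periodic germ, by Lemma \ref{dich}. As $q\notin B$, its orbit stays in $D$, and $q$ is periodic.
\end{proof}

\subsection{Existence of the multiplier}

\begin{theorem}\label{mult}
The stable domains form an open dense set, and each has a multiplier. Moreover, let $q_0$ be an interior point of a chord on a nonclosed ray. If the half-ray leaving $q_0$ in the direction $\pm V$ does not end at a special point, the multiplier can be chosen with $\pm\gamma(q_0)>0$.
\end{theorem}

\begin{proof}
Let $\Omega$ be stable. We treat the minus sign, the other being symmetric. If no such multiplier exists, the Hahn--Banach theorem gives a measure $\mu\ge0$ on $\Sigma_\Omega$ and a number $c_0\ge0$, not both zero, with
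\begin{equation}\label{HB}
\int Q\gamma\,d\mu=c_0\gamma(q_0)\qquad\mbox{for all $X$ tangent to }\partial\Omega .
\end{equation}
(If no point $q_0$ is prescribed, the right side is zero.) By Whitney's theorem on even functions, every smooth function supported in the interior of $\Sigma_\Omega$ has the form $b+cs$, and may be used in (\ref{HB}).

\emph{Step 1: propagation.} The form $\alpha=dx+s\,dy$ on $\Sigma$ vanishes only where $V$ does. It satisfies $\alpha(V)=0$ and $\mathcal L_V\alpha=-K_x\alpha$. In a flow box with coordinates $(t,w)$ and $V=\partial_t$, we thus have
\[
\alpha=h\,dw,\qquad h\ne0,\qquad Q\gamma=h\,\partial_t(\gamma/h).
\]
In interior flow boxes not containing $q_0$, (\ref{HB}) says that $h\mu=dt\otimes\mu^\perp$ for a measure $\mu^\perp$ in the variable $w$.

Over a noncritical boundary point with $K<0$ lie two half-boxes. In both, let $w$ restrict to the same arc length parameter on $\partial\Omega$. Then $X$ is tangent exactly when the two boundary values of $\gamma/h$ agree. Taking these values to be zero, with $Q\gamma$ arbitrary on $\Gamma$, gives $\mu(\Gamma^\circ)=0$. Taking them arbitrary then shows that the two measures $|\mu^\perp|$ agree. So $|\mu^\perp|$ is an $\iota$-invariant Radon measure on $\Gamma^\circ$. Comparing the coordinates $w$ at the two ends of a chord gives
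\begin{equation}\label{conf}
|\mu^\perp|(FI)=\int_I(F')^{-1}\,d|\mu^\perp|
\end{equation}
for arcs $I\subset D$ whose chords avoid $q_0$. In particular, $\operatorname{supp}\mu$ propagates along rays, except possibly through $q_0$.

\emph{Step 2: $\mu$ vanishes near the attractors.} For a closed ray, reversed if necessary, there is a small arc $I$ around a periodic point with $F^kI\subset I$ and $(F^k)'<1$ on $I$. Then (\ref{conf}) forces $|\mu^\perp|(I)=0$.

At the other attractors we find $X$, of small support, with $Q\gamma\ge0$ everywhere and $Q\gamma>0$ at the attractor. A node is a sink if $K_x>0$ and a source if $K_x<0$. There take $\gamma=(\operatorname{sgn}K_x)\chi$, where $\chi\ge0$ is a nonincreasing cut-off of a quadratic Lyapunov function.

Near a gliding point $q$, the set $\{r\ge0,\ K\le0\}$ is a curvilinear sector. It contains no vertical direction, because $K_yr_y>0$. So for a suitable sign $\epsilon$, the function $d=\epsilon(x(q)-x)$ is comparable on the sector to the distance from $q$. Let $X_0$ be tangent to $\partial\Omega$, with $X_0K>0$ at $q$. Then $Q\gamma_0>0$ near $q$, by (\ref{bracket}). Also $\epsilon\gamma_0>0$, since $-X_0$ points along an edge of the sector. For a nonincreasing cut-off $\chi$,
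\[
Q\left(\chi(d)\gamma_0\right)=\chi(d)\,Q\gamma_0-2s^2\chi'(d)\,\epsilon\gamma_0\ge\chi(d)\,Q\gamma_0,
\]
as required.

\emph{Step 3: conclusion.} Take a flow box centered at $q_0$, with $h>0$. There (\ref{HB}) gives
\[
h\mu=dt\otimes\mu^\perp+c_0h(q_0)1_{\{t<0\}}\,dt\otimes\delta_0,\qquad \mu^\perp\ge0 .
\]
If $c_0>0$, the backward half-ray from $q_0$ lies in $\operatorname{supp}\mu$, contrary to Lemma \ref{attr} and Step 2. So $c_0=0$. For the same reason no chord meets $\operatorname{supp}\mu$. Thus $\mu$ consists of atoms at special points.

It remains to find, near each saddle or critical point, a tangent field with $Q\gamma>0$ at its lifts. At saddles and sonic points any tangent field with $XK>0$ will do. At a characteristic point choose coordinates $(x_1,x_2)$, with dual variables $\xi_1,\xi_2$, in which $p=e\xi_1\xi_2$ for a function $e\ne0$ and the boundary is $x_2=\varphi(x_1)$. Here $\varphi(0)=\varphi'(0)=0$, and $\varphi''(0)\ne0$ by (G1). For $X=(A_1+A_2x_2)(\partial_1+\varphi'(x_1)\partial_2)$ we find
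\[
\{g,p\}=-e\left(A_2\xi_1^2+A_1\varphi''(0)\xi_2^2\right)
\]
on the null covectors at that point. This is positive for suitable constants $A_i$. Hence $\mu=0$, a contradiction.

\emph{Step 4: openness.} General position, capture, and the existence of a multiplier persist under perturbation. We show that a multiplier makes closed rays hyperbolic. Continue a coordinate $w$ along a ray through its reflections. At a reflection $h$ is proportional to $r_y-sr_x$, with the same factor on both sheets. So $Vr/h$ is proportional to $s$, and changes sign. Thus $V/h$ orients the ray consistently. The function $\gamma/h$ is continuous at reflections, and its derivative along $V/h$ is $Q\gamma/h^2>0$. On a closed ray with $(F^k)'=1$ it would return to its initial value, which is impossible.
\end{proof}

\section{Outgoing solutions to closed boundary value problems}

In this section $\Omega$ has a multiplier $X$. Let $\cH=H_0^1(\Omega)$, with the Dirichlet inner product $\langle\ ,\ \rangle$ and norm $\|\cdot\|$. The $L^2$ pairing is written $(\ ,\ )$. Let $\cC=C^\infty(\overline\Omega)\cap\cH$, and let $H^{-k}$ denote the dual of $H^k(\Omega)$. A \emph{solution of the closed Dirichlet problem} is an element $u$ of some $H^{-k}$ such that
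\begin{equation}\label{weak}
(u,L_z^*\varphi)=(f,\varphi)\qquad\mbox{for all }\varphi\in\cC .
\end{equation}
The boundary condition is contained in (\ref{weak}), as the normal derivative of $\varphi$ is unrestricted.

\subsection{An auxiliary operator}

Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian. As in \cite{DWZ}, we pass to bounded operators on $\cH$:
\[
T_z=\Delta^{-1}L_z=T+zS+W .
\]
Here $T=\Delta^{-1}(\partial_xK\partial_x+\partial_y^2)$ is self-adjoint, $S=\Delta^{-1}\partial_x^2\ge0$, and $\|Wu\|\le C\|u\|_{L^2}$. Let $\mathfrak A$ be the algebra generated by the operators $\Delta^{-1}P$, where $P$ is a differential operator of order at most two with coefficients smooth on $\overline\Omega$. Its elements are bounded on $\cH$ and preserve $\cC$.

The flow of $X$ is a $C_0$-group on $\cH$ which preserves $\cC$. So $\cC$ is dense in the domain of each power of $X$. On smooth functions, $X^*\Delta^{-1}=-\Delta^{-1}(X+\operatorname{div}X)$, the adjoint being taken in $\cH$. For $Y=\Delta^{-1}P$ it follows that
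\[
\dot Y:=YX+X^*Y=\Delta^{-1}\left([P,X]-(\operatorname{div}X)P\right)\in\mathfrak A .
\]
In particular, $J=(X+X^*)/2\in\mathfrak A$. The skew-symmetric operator $X-J$ generates a group, so
\[
\cA=-i(X-J)
\]
is self-adjoint. We have $i[\cA,Y]=JY+YJ-\dot Y$. Hence $[\cA,\mathfrak A]\subset\mathfrak A$, and $\cA^n$ has the same domain as $X^n$. Also $\cA W\in\mathfrak A$, because $W$ comes from a first-order operator.

For a small $\delta>0$, let $\Pi_j$ be the spectral projection of $\cA$ for $[j\delta,(j+1)\delta)$. Write $u_j=\Pi_ju$, $Y_{jk}=\Pi_jY\Pi_k$, $N=\sum_j j\,\Pi_j$, and $\langle j\rangle=(1+j^2)^{1/2}$.

\begin{lemma}
For $Y\in\mathfrak A$ and every $n$,
\begin{equation}\label{block}
\|Y_{jk}\|\le C_n\langle j-k\rangle^{-n},\qquad \|W_{jk}\|\le C_n\langle k\rangle^{-1}\langle j-k\rangle^{-n}.
\end{equation}
If $\delta$ is small enough, there is $c_1>0$ such that
\begin{equation}\label{mourre}
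\langle i[N,T]u,u\rangle\ge c_1\|u\|^2-C\|Tu\|^2-C\|u\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
All derivatives of $Y(t)=e^{it\cA}Ye^{-it\cA}$ are bounded. Choose a Schwartz function $\psi$ with $\int\psi(t)e^{it\lambda}dt=1$ for $|\lambda|\le2\delta$. Then
\[
Y_{jk}=\Pi_j\int\psi(t)e^{-it\delta(j-k)}Y(t)\,dt\ \Pi_k,
\]
and integration by parts gives the first bound. The second follows by applying the first to $(\cA+i)W$.

By (\ref{bracket}), the quadratic form $p_1=\{g,p\}+p\operatorname{div}X$ is positive on the nonzero null covectors of $p$. Finsler's lemma states that $p_1+ap$ is then positive definite for some real $a$. By a partition of unity we may take $a\in C^\infty(\overline\Omega)$. Extending the forms as Hermitian forms, we have
\[
-\langle\dot Tu,u\rangle=\int_\Omega p_1(\nabla u),\qquad
\int_\Omega a\,p(\nabla u)=\langle Tu,au\rangle+O\left(\|u\|\,\|u\|_{L^2}\right).
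\]
This proves (\ref{mourre}) with $\cA$ in place of $N$. Since $\|\cA-\delta N\|\le\delta$, it holds for $N$ as well.
\end{proof}

Let $\cH^t$ be the space of sequences $(u_j)$ with $\sum\langle j\rangle^{2t}\|u_j\|^2<\infty$. By (\ref{block}), $\mathfrak A$ acts on each $\cH^t$. For integers $k\ge0$, the operator $\Delta^{-1}$ maps $H^k(\Omega)$ onto a dense subspace of $\cH^{k+1}$. So the formula $(u,\varphi)=-\langle u,\Delta^{-1}\varphi\rangle$ gives a continuous injection
\begin{equation}\label{embed}
\cH^{-k-1}\subset H^{-k}.
\end{equation}
Under it, (\ref{weak}) is equivalent to $T_zu=\Delta^{-1}f$.

For $m>0$ define Hilbert spaces
\begin{align*}
\cX&=\Big\{u:\ \sum_{j<0}u_j\in\cH^{m-1/2},\ \ \sum_{j\ge0}u_j\in\cH^{-m-1/2}\Big\},\\
\cY&=\Big\{u:\ \sum_{j<0}u_j\in\cH^{m+1/2},\ \ \sum_{j\ge0}u_j\in\cH^{-m+1/2}\Big\}.
\end{align*}
The space $\cC$ is dense in both. A solution is \emph{outgoing} if it belongs to $\cX$. This is our radiation condition. For $m=1/2$ it asks that $u$ lie in $\cH^{-1}\subset L^2$, and that its part of negative frequency along $X$ have finite energy.

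\begin{lemma}\label{apriori}
There is $m_0\ge0$, equal to zero if $W=0$, with the following property. For $m>m_0$ there is $\varepsilon>0$ such that, for each integer $l\ge m+2$,
\begin{equation}\label{est}
\|u\|_{\cX}\le C\left(\|T_zu\|_{\cY}+\|u\|_{H^{-l}}\right)
\end{equation}
whenever $u\in\cX$, $T_zu\in\cY$, $|z|\le\varepsilon$, and $\im z\ge0$. The same holds for $T_z^*$, with the duals $\cY',\cX'$ in place of $\cX,\cY$. The estimates are uniform under $C^\infty$-small changes of the coefficients of $T,S,W$ which preserve $T=T^*$ and $S\ge0$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\mathbb R)$ equal $1$ near $0$. By (\ref{block}) and Schur's test, the commutators $[T_z,\chi(N/n)]:\cX\to\cY$ are uniformly bounded and tend strongly to zero. So we may assume that only finitely many $u_j$ are nonzero.

For $R\ge1$, let $\rho$ and $\omega$ multiply $u_j$ by
\[
\rho_j=(R^2+j^2)^{-1/4},\qquad \omega_j=\exp\left(-m\operatorname{arsinh}(j/R)\right).
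\]
We use the equivalent norms $\|u\|_\cX=\|\rho\omega u\|$ and $\|u\|_\cY=\|\rho^{-1}\omega u\|$. As functions of $j$, the weights satisfy $\omega'=-m\rho^2\omega$ and $\rho^2\le1/R$. By Taylor's formula,
\[
\Big|\frac{\omega_j}{\omega_k}-1+m(j-k)\rho_j\rho_k\Big|\le\frac{C_m}R\rho_j\rho_k\langle j-k\rangle^{C_m},
\]
with $C_m$ independent of $R$. Also $|\rho_j/\rho_k-1|\le|j-k|/R$. For $Y\in\mathfrak A$, Schur's test now gives
\[
\omega Y\omega^{-1}=Y-\rho\left(m[N,Y]+O(R^{-1})\right)\rho,\qquad
\rho\omega Y(\rho\omega)^{-1}=Y+O(R^{-1}).
\]
Put $v=\rho\omega u$ and $f_0=(T+zS)u$. Since $T=T^*$ and $(\im z)S\ge0$,
\begin{align*}
\|f_0\|_\cY\|v\|\ge\im\langle\omega f_0,\omega u\rangle&\ge m\langle i[N,T]v,v\rangle-C_m(R^{-1}+|z|)\|v\|^2,\\
\|Tv\|&\le R^{-1}\|f_0\|_\cY+C_m(R^{-1}+|z|)\|v\|.
\end{align*}
For large $R$ and small $|z|$, (\ref{mourre}) yields
\begin{equation}\label{half}
\|u\|_\cX\le\frac2{mc_1}\|T_zu-Wu\|_\cY+C\|v\|_{L^2}.
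\end{equation}

Let $u'=\sum_{|k|\le R}u_k$. For $|k|>R$ we have $\rho_k^{-2}\le2|k|$, so (\ref{block}) gives
\[
\|W(u-u')\|_\cY\le(C_W+C_m/R)\|u\|_\cX .
\]
Here $C_W$ is independent of $m$ and $R$, and vanishes if $W=0$. Set $m_0=2C_W/c_1$. For $m>m_0$ and large $R$, this term can be absorbed in (\ref{half}).

Next, $\|Wu'\|\le C\|u'\|_{L^2}$ and $\|Wu'\|_{\cH^n}\le C_{n,R}\|u'\|$. By interpolation, $\|Wu'\|_\cY$ is at most an arbitrarily small multiple of $\|u\|_\cX$ plus $C\|u'\|_{L^2}$. Finally, $u\mapsto v$ and $u\mapsto u'$ are compact maps from $\cX$ to $L^2$. Ehrling's lemma and (\ref{embed}) give (\ref{est}).

Only finitely many of the bounds (\ref{block}) were used. They and (\ref{mourre}) survive small changes of the coefficients, which gives the uniformity. For the adjoint, replace $T,N,z,W$ by $-T,-N,-\bar z,-W^*$.
\end{proof}

\subsection{Main result}

Fix $m>m_0$, and regard $T_z$ as a map from $\{u\in\cX:T_zu\in\cY\}$ to $\cY$.

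\begin{theorem}\label{fred}
For real $\lambda\in(-\varepsilon,\varepsilon)$, the map $T_\lambda$ is Fredholm of index zero. It is bijective for $\lambda$ outside a relatively closed set of measure zero. At such $\lambda$, the inverses $T_z^{-1}:\cY\to\cX$ are uniformly bounded and weakly continuous for $z$ near $\lambda$ with $\im z\ge0$.

The map $T_0$ is bijective if and only if, for each $f\in C^\infty(\overline\Omega)$, problem (\ref{abs}) has solutions in $\cC$ which remain bounded in some $H^{-l}$ as $\nu\to0$. This property is therefore independent of $X$ and $m$. It is open with respect to $\Omega$.
\end{theorem}

\begin{proof}
Let $G=\sum\langle\,\cdot\,,e_i\rangle f_i$ be a finite sum, possibly empty, with $e_i,f_i\in\cC$. Estimate (\ref{est}) also holds for $T_z+G$.

Suppose that $T_\lambda+G$ is injective. Then
\begin{equation}\label{clean}
\|u\|_\cX\le C\|(T_z+G)u\|_\cY\qquad\mbox{for $z$ near $\lambda$, }\im z\ge0 .
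\end{equation}
Otherwise (\ref{est}) and the compactness of $\cX\subset H^{-l}$ would give a nonzero weak limit in the kernel.

For $\im z>0$, the numbers $K+z$ and $1$ lie in a fixed sector of angle less than $\pi$. So $T_z+G$ is Fredholm of index zero on $\cH$, and by elliptic regularity its solutions with data in $\cC$ lie in $\cC$. By (\ref{clean}) it is invertible on $\cH$. By the density of $\cC$ it also maps onto $\cY$. Weak limits extend this to real $z$. Thus the inverse $R(z)$ of $T_z+G$ exists near $\lambda$ and is uniformly bounded. It is weakly continuous, by uniqueness. The same argument applies to the adjoint.

We show that a suitable $G$ exists for every $\lambda$. The kernels of $T_\lambda$ and $T_\lambda^*$ have finite dimensions $n$ and $n^*$, by (\ref{est}). The approximation in Lemma \ref{apriori} shows that $\langle T_\lambda u,v\rangle=\langle u,T_\lambda^*v\rangle$ on the two domains. If $n\le n^*$, choose $e_1,\dots,e_n$ separating $\ker T_\lambda$, and $f_1,\dots,f_n$ independent as functionals on $\ker T_\lambda^*$. Then $T_\lambda+G$ is injective. If $n\ge n^*$, make $T_\lambda^*+G^*$ injective in the same way. It is then surjective, so $T_\lambda+G$ is again injective.

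Now $T_z=(1-GR(z))(T_z+G)$ has index zero. It is bijective exactly when $d(z)=\det(1-GR(z))\ne0$. The function $d$ is holomorphic in a half-disc and continuous up to the real axis. For large $\nu$, the real part of $(1-i)\langle T_{i\nu}u,u\rangle$ is coercive, by Poincar\'e's inequality in $x$. By the analytic Fredholm theorem, $T_z$ is invertible on $\cH$ outside a discrete subset of $\{\im z>0\}$. For such $z$ its range contains $\cC$, so $d(z)\ne0$. Hence the real zeros of $d$ have measure zero, by the boundary uniqueness theorem for bounded holomorphic functions. At the other values of $\lambda$ we may take $G=0$.

If $T_0$ is bijective, the $u_\nu$ are bounded by (\ref{clean}). Conversely, solutions bounded in $H^{-l}$ are bounded in $\cX$, by (\ref{est}). Their weak limits show that $T_0$ has dense range, so it is bijective.

For a neighboring domain, pull the forms of $T,S,W$ back to $\Omega$. By the last assertion of Lemma \ref{apriori}, the proof of (\ref{clean}), with $G=0$ and $\lambda=0$, is uniform in this perturbation. So the solutions of (\ref{abs}) on the neighboring domain exist and are bounded.
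\end{proof}

\begin{theorem}\label{main}
(a) For every $K$ as in Sec.\ 1.1, and all lower-order terms, the conclusions of Theorem \ref{fred} hold on an open dense set of domains.

(b) Let $K$ be $x-y^2$, $x+y^2$, or $y$, and let the $a_i$ be constant. This includes eq.\ (\ref{cp}) for any $\kappa\in\mathbb C$. There is an open dense set $\mathcal O$ of domains, all stable, on which the closed Dirichlet problem for $L_0u=f$ is well-posed in the following sense. Let $m>m_0$, and let $k\ge m-1/2$ be an integer. For every $f\in H^k(\Omega)$ there is exactly one outgoing solution $u$, and
\[
\|u\|_\cX\le C\|f\|_{H^k},\qquad u_\nu\to u\ \mbox{ in }H^{-k-1}\mbox{ as }\nu\to0 .
\]
If the $a_i$ vanish, as for $\kappa=1$, we may take $f\in L^2(\Omega)$, and $u_\nu\to u$ in $H^t(\Omega)$ for all $t<1/2$.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{mult}. In (b), let $\mathcal O$ be the open set of stable domains for which $T_0$ is bijective. The problem for $L_\lambda$ on $\Omega$ is the problem for $L_0$ on a translate of $\Omega$ through the distance $|\lambda|$. So almost all of these small translates of a stable domain lie in $\mathcal O$, and $\mathcal O$ is dense.

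The estimate and the convergence follow from Theorem \ref{fred}, since $\Delta^{-1}H^k\subset\cY$ and $\cX\subset H^{-k}$. If $W=0$, every $m\in(0,1/2]$ is allowed. Interpolating between $\cH^0\subset H^1$ and $\cH^{-1}\subset L^2$ gives $\cX\subset H^{1/2-m}(\Omega)$, and the last assertion follows.
\end{proof}

\textbf{Remarks}. \emph{i}) Smooth inhomogeneous boundary data are handled by subtracting an extension.

\emph{ii}) Some domains must be excluded in part (a). For $K=-1$ on a disc, without lower-order terms, the homogeneous problem has infinitely many independent polynomial solutions. We make no assertion about nongeneric domains for (\ref{cp}). Those of \cite{O} are among them, since their boundaries contain the saddle.

\section{Singularities and heating}

In this section we assume the hypotheses of Theorem \ref{main}(b), with $\Omega\in\mathcal O$. Unless otherwise stated, $f\in C^\infty(\overline\Omega)$. A family $v_\nu$ is \emph{uniformly $H^t$} at a covector over $\Omega$ if $\Phi v_\nu$ is bounded in $H^t$ as $\nu\to0$, for some pseudodifferential operator $\Phi$ of order zero which is elliptic there. The kernel of $\Phi$ is to have compact support in $\Omega\times\Omega$. The family is \emph{uniformly smooth} if this holds for all $t$. We use the calculus and the sharp G\aa rding inequality of \cite{H}, Sec.\ 18.1.

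\begin{lemma}\label{micro}
For any multiplier, $u_\nu$ is uniformly smooth wherever $p\ne0$ or $g<0$.
\end{lemma}

\begin{proof}
Where $p\ne0$, the operators $L_{i\nu}$ are uniformly elliptic. Let $\Phi$ be microsupported in $\{g<0\}$. By (\ref{est}), $u=u_\nu$ is bounded in $\cX$ for every $m>m_0$. So $\sum_{j<0}u_j$ is bounded in the domain of every power of $X$. As $X$ is elliptic where $g\ne0$, the function $\Phi\sum_{j<0}u_j$ is bounded in every $H^n$.

Let $j\ge0$. Since $-iX=\cA-iJ$ and $[\cA,\mathfrak A]\subset\mathfrak A$, we have
\[
\|(-iX-j\delta)^nu_j\|\le C_n\|u_j\|
\]
uniformly in $j$. On the microsupport of $\Phi$, $|g-j\delta|$ is comparable to $|\xi|+|\eta|+j$. The parametrix construction gives
\[
\Phi=\Phi_j(-iX-j\delta)^{2n}+R_j,
\]
where $\langle j\rangle^n\Phi_j$ is a bounded family of order $-n$, and $R_j$ is a bounded family of smoothing operators. By (\ref{embed}), $\|u_j\|_{H^{-n}}\le C\langle j\rangle^{-n}\|u_j\|$. Hence $\|\Phi u_j\|_{H^n}\le C_n\langle j\rangle^{-n}\|u_j\|$. The norms $\|u_j\|$ have a polynomial bound which is uniform in $\nu$, so we may sum over $j$.
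\end{proof}

\begin{theorem}\label{smooth}
There is a relatively closed subset of $\Omega$ of measure zero, independent of $f$, outside of which $u_\nu\to u$ locally in $C^\infty$. It lies in the projection of the zeros of $V$, the closed rays, and the rays which end at special points.
\end{theorem}

\begin{proof}
That projection is a countable union of arcs and points. For each lift $q_0$ of any other point, Theorem \ref{mult} provides multipliers with either sign of $\gamma(q_0)$. So every null covector over the point has $g=\xi\gamma<0$ for some multiplier. This is an open condition on the point, and Lemma \ref{micro} applies.
\end{proof}

\subsection{The point of tangency}

\begin{theorem}\label{origin}
For eq.\ (\ref{cp}), suppose that $\Omega\in\mathcal O$ contains the origin, and that $\kappa$ is real and less than $(1+\sqrt{17})/4$. Then $u_\nu$ is bounded in $H^1$ on a neighborhood of the origin. In particular, this holds for $\kappa=0$, $1/2$, and $1$.
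\end{theorem}

\begin{proof}
The idea of gaining regularity from an operator which is characteristic on the outgoing manifold of a saddle comes from the theory of radial points \cite{GS}, \cite{HMV}. Here there is an exact such operator. Let $\sigma_\pm=(1\pm\sqrt{17})/4$ be the roots of $2\sigma^2=\sigma+2$. Put $\sigma=\sigma_-$ and
\[
M=\partial_y-\sigma y\partial_x,\qquad L^\kappa=(x+i\nu-y^2)\partial_x^2+\partial_y^2+\kappa\partial_x .
\]
Then $[L^\kappa,M]=-2\sigma\partial_xM$. So $v=Mu_\nu$ satisfies $L^{\kappa'}v=Mf$, with $\kappa'=\kappa+2\sigma$. By hypothesis, $\kappa'<\kappa+\sigma<1/2$.

\emph{Step 1: $v$ is bounded in $H^1$ near the origin.} Every multiplier has $b=XK>0$ at the origin. By Lemma \ref{micro}, the only covector there which needs attention is $(\xi,\eta)=(1,0)$.

For $\xi>0$ put $s=\eta/\xi$ and $\ell_\pm=s-\sigma_\pm y$. For functions $\phi$ of $(y,s,\xi)$,
\[
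\{\phi,p\}=\xi(V+\xi\partial_\xi)\phi,\qquad V=-2s\partial_y-(2y+s)\partial_s,\qquad V\ell_\pm=(2\sigma_\pm-1)\ell_\pm .
\]
Thus $\ell_+=0$ is the stable manifold of the saddle. Fix a small $\epsilon>0$. By Lemma \ref{attr}, the backward half-rays from the two points $\ell_+=0$, $\ell_-=\pm\epsilon$ do not end at special points. By Theorem \ref{mult} and Lemma \ref{micro}, there is $\epsilon'>0$ such that $v$ is uniformly smooth where
\begin{equation}\label{sides}
\xi>0,\qquad|\ell_+|<\epsilon',\qquad\epsilon-\epsilon'<|\ell_-|<\epsilon .
\end{equation}

Let $O$ be the cone $\xi>0$, $|\ell_+|<\epsilon'$, $|\ell_-|<\epsilon$. Multiply $v$ by a cut-off in $C_0^\infty(\Omega)$ which equals $1$ near the projection of $\overline O\cap\{p=0\}$. By ellipticity, $L^{\kappa'}v$ remains uniformly smooth in $O$. Suppose that $v$ is uniformly $H^{t-1/2}$ in $O$, with $t\le1$; this is true for very negative $t$. We show that it is uniformly $H^t$ there.

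Let $\Phi$ be the Weyl quantization of
\[
\phi=\xi^{t-1/2}\chi_+(\ell_+)\chi_-(\ell_-),
\]
cut off to $\xi\ge1$. Here $\chi_\pm\ge0$ have compact support in the intervals defining $O$, $\ell\chi_+'(\ell)\le0$, and $\chi_+\chi_-'$ is supported in (\ref{sides}). The operator $\Phi$ is symmetric and commutes with $\partial_x$. Therefore
\[
\im(-L^{\kappa'}v,\Phi^2v)=\nu\|\partial_x\Phi v\|_{L^2}^2+(\Theta v,v),
\]
where $\Theta$ is independent of $\nu$ and has principal symbol
\[
(1-\kappa')\xi\phi^2-\phi\{\phi,p\}=\left(\tfrac32-\kappa'-t\right)\xi\phi^2-\xi\phi V\phi .
\]
The first coefficient on the right is positive. The last term is nonnegative outside the support of $\chi_+\chi_-'$, since $2\sigma_+>1$. The left side of the identity is bounded. The sharp G\aa rding inequality, whose error is controlled by the $H^{t-1/2}$ bound, now bounds $v$ in $H^t$ where $\chi_+\chi_->0$. These sets exhaust $O$. After finitely many steps we reach $t=1$.

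\emph{Step 2: the remaining derivative.} Use the coordinates $\hat x=x+\sigma y^2/2$ and $y$. With $a=\kappa+\sigma<1/2$, the equation for $w=\partial_xu_\nu$ reads
\[
(\hat x+i\nu)\partial_{\hat x}w+aw=f-(M+2\sigma y\partial_x)Mu_\nu=:f_1 .
\]
By Step 1, $f_1$ is bounded in $L^2$ near the origin. The symbols of $M$ and $L_0$ have common nonzero null covectors only over $\hat x=0$. So $u_\nu$ is locally bounded in $H^2$ near the origin, off that curve. In particular, the traces of $w$ on short segments $\hat x=\pm x_0$ are bounded in $L^2(dy)$.

Integrating from these segments, we obtain for $0<\zeta<x_0$
\[
|w(\pm\zeta,y)|\le C(\zeta+\nu)^{-a}\left(|w(\pm x_0,y)|+\int_\zeta^{x_0}(t+\nu)^{a-1}|f_1(\pm t,y)|\,dt\right).
\]
Since $a<1/2$, Hardy's inequality bounds $w$ in $L^2$, uniformly in $\nu$. Together with Step 1 this bounds $\nabla u_\nu$, and the theorem follows.
\end{proof}

\begin{theorem}\label{heat}
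Let $\kappa=1$ in eq.\ (\ref{cp}). For an open dense set of the domains which contain the origin, the limit
\[
\mathcal E(f)=\lim_{\nu\to0}\ \nu\int_\Omega|\partial_xu_\nu|^2\,dx\,dy
\]
exists for all $f\in L^2(\Omega)$, and is positive outside a proper closed subspace. If $\mathcal E(f)>0$, then (\ref{cp}) has no solution in $H_0^1(\Omega)$. For every smooth $f$, the contribution of a fixed neighborhood of the origin is $O(\nu)$.
\end{theorem}

\begin{proof}
Take $\Omega\in\mathcal O$ and $m=1/2$. We have $\nu\|\partial_xu_\nu\|_{L^2}^2=-\im(f,u_\nu)$. So $\mathcal E(f)=-\im(f,u)$ is a bounded nonnegative Hermitian form on $L^2$, and its zeros form a closed subspace. A solution in $H_0^1\subset\cX$ would be the outgoing one, and would make $(f,u)$ real. The last assertion is Theorem \ref{origin}.

It remains to show that $\mathcal E\not\equiv0$ on an open dense set. After pulling back, $u$ depends weakly continuously on the domain, by uniqueness and the uniformity of (\ref{clean}). So the condition is open.

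Suppose that $\mathcal E\equiv0$ for all small horizontal translates of $\Omega$. For $\varphi\in\cC$, the function $\langle T_z^{-1}\varphi,\varphi\rangle$ is then continuous up to an interval around $0$, and real on it. Choose $t>0$ so large that $P=T+tS$ is positive definite. Then
\[
T_z=P^{1/2}\left(1-(t-z)S_1\right)P^{1/2},\qquad S_1=P^{-1/2}SP^{-1/2}.
\]
By Stone's formula, the self-adjoint operator $S_1$ has no spectrum near $1/t$. So $T$ is invertible on $\cH$. But $\Omega$ meets $\{K<0\}$, and wave packets concentrating at a null covector satisfy $\|T\varphi_n\|/\|\varphi_n\|\to0$. This contradiction proves density.
\end{proof}

\subsection{An explicit example}

The absence of heating at the origin depends on the direction in which the resonance curve bends. Take $K=x+y^2$ and $a_i=0$, and let $\Omega\in\mathcal O$ contain the origin. Put
\[
\sigma=\frac{1+i\sqrt{15}}4,\qquad \zeta_\nu=x+i\nu+\frac\sigma2y^2 .
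\]
Because $2\sigma^2-\sigma+2=0$, we have $L_{i\nu}\zeta_\nu^{-\sigma}=0$. Singular solutions of this kind go back to \cite{PF}. The function $\zeta_0$ takes values in the closed upper half-plane, and vanishes only at the origin.

Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near the origin, and set $v_\nu=\chi\zeta_\nu^{-\sigma}$. Then $f_\nu=L_{i\nu}v_\nu$ converges in $C_0^\infty(\Omega)$ to a function $f$. For this $f$, the uniform bound (\ref{clean}) gives
\[
\nu\|\partial_x(u_\nu-v_\nu)\|_{L^2}^2\le C\|f-f_\nu\|_{L^2}^2\to0 .
\]
Near the origin, $|\partial_xv_\nu|^2$ is comparable to $|\zeta_\nu|^{-5/2}$. The substitution $x=\nu x'$, $y=\nu^{1/2}y'$ shows that, in the sense of measures,
\[
\nu|\partial_xu_\nu|^2\,dx\,dy\ \longrightarrow\ \Big(\int_{\mathbb R^2}|\partial_x\zeta_1^{-\sigma}|^2\,dx\,dy\Big)\,\delta_{(0,0)} .
\]
The integral is finite and positive. For this source all the heat is deposited at the point of tangency, whereas for eq.\ (\ref{cp}) no smooth source deposits any there.

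\begin{thebibliography}{MSW}

\bibitem[C]{C} Y. Colin de Verdi\`ere, Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves, \emph{Anal. PDE} \textbf{13} (2020); arXiv:1804.03367.

\bibitem[CS]{CS} Y. Colin de Verdi\`ere and L. Saint-Raymond, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0, \emph{Comm. Pure Appl. Math.} \textbf{73} (2020); arXiv:1801.05582.

\bibitem[DY]{DY} R. Douady and J.-C. Yoccoz, Nombre de rotation des diff\'eomorphismes du cercle et mesures automorphes, \emph{Regul. Chaotic Dyn.} \textbf{4} (1999).

\bibitem[DWZ]{DWZ} S. Dyatlov, J. Wang, and M. Zworski, Mathematics of internal waves in a two-dimensional aquarium, \emph{Anal. PDE} \textbf{18} (2025); arXiv:2112.10191.

\bibitem[GS]{GS} V. Guillemin and D. Schaeffer, On a certain class of Fuchsian partial differential equations, \emph{Duke Math. J.} \textbf{44} (1977), 157--199.

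\bibitem[HMV]{HMV} A. Hassell, R. Melrose, and A. Vasy, Spectral and scattering theory for symbolic potentials of order zero, \emph{Adv. Math.} \textbf{181} (2004), 1--87.

\bibitem[H]{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[JMP]{JMP} A. Jensen, \'E. Mourre, and P. Perry, Multiple commutator estimates and resolvent smoothness in quantum scattering theory, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{41} (1984), 207--225.

\bibitem[JW]{JW} M. J\'ez\'equel and J. Wang, Stationary internal waves in a two-dimensional aquarium at low viscosity, arXiv:2601.07391.

\bibitem[KP]{KP} M. Kachanovska and \'E. Peillon, Limiting absorption principle for a hybrid resonance in a two-dimensional cold plasma, arXiv:2510.15153.

\bibitem[LMP]{LMP} D. Lupo, C. S. Morawetz, and K. R. Payne, On closed boundary value problems for equations of mixed elliptic-hyperbolic type, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007), 1319--1348.

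\bibitem[MSW]{MSW} C. S. Morawetz, D. C. Stevens, and H. Weitzner, A numerical experiment on a second-order partial differential equation of mixed type, \emph{Comm. Pure Appl. Math.} \textbf{44} (1991), 1091--1106.

\bibitem[M]{M} \'E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} \textbf{78} (1981), 391--408.

\bibitem[O]{O} T. H. Otway, Unique solutions to boundary value problems in the cold plasma model, arXiv preprint (2008).

\bibitem[P]{P} M. M. Peixoto, Structural stability on two-dimensional manifolds, \emph{Topology} \textbf{1} (1962), 101--120.

\bibitem[PF]{PF} A. D. Piliya and V. I. Fedorov, Singularities of the field of an electromagnetic wave in a cold anisotropic plasma with two-dimensional inhomogeneity, \emph{Sov. Phys. JETP} \textbf{33} (1971), 210.

\bibitem[S]{S} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, \emph{Invent. Math.} \textbf{36} (1976), 225--255.

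\bibitem[V]{V} A. Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces, \emph{Invent. Math.} \textbf{194} (2013), 381--513.

\end{thebibliography}

\end{document}
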